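\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\tp{\operatorname{tp}}
\def\stp{\operatorname{stp}}
\def\acl{\operatorname{acl}}
\def\loc{\operatorname{loc}}
\def\cl{\operatorname{cl}}
\def\eq{\operatorname{eq}}
\def\LD{\mathcal L_{\operatorname{Douady}}}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cV{\mathcal V}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\CC{\mathbb C}
\def\fm{\mathfrak m}
\def\fp{\mathfrak p}

\begin{document}

\title{$\aleph_0$-categorical compact complex and meromorphic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

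\begin{abstract}
A compact complex variety $X$ that is $\aleph_0$-categorical in some full countable language is shown to be $\aleph_0$-categorical in its Douady language. Moosa and Pillay proved this for strongly minimal manifolds and expected it in general. Both properties hold precisely when the irreducible subvarieties of $X\times X$ have bounded volume. The theorem extends to Zariski open subsets of compact complex varieties, the criterion then being that these subvarieties form one definable family.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A compact complex variety $X$ becomes a first-order structure $\cA(X)$ when all complex-analytic subsets of its powers are named. This paper determines when that structure is $\aleph_0$-categorical. The question needs interpreting, since the language is uncountable, and Moosa and Pillay~\cite{MP} consider two interpretations. One can ask for $\aleph_0$-categoricity in {\em some} countable language with the same parametrically definable sets; this is {\em essential} $\aleph_0$-categoricity. Or one can ask for it in the canonical language provided by the Douady spaces~\cite{sat}. Their main theorem says that for $X$ smooth and strongly minimal the two agree, and hold exactly when $X$ has finitely many finite-to-finite correspondences. They close with the expectation that the two agree for every compact complex variety, and propose {\em meromorphic varieties}, the Zariski open subsets of compact complex varieties, as the natural setting. We know of no later progress on this.

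We prove (Theorem~\ref{main}) that the two notions agree for every meromorphic variety $X$, with no assumption on rank or singularities and no K\"ahler hypothesis. They hold if and only if the irreducible subvarieties of $X^2$ form a single definable family. For compact $X$ this says that those subvarieties have bounded volume. For strongly minimal $X$ it says that there are finitely many correspondences, so the criterion of~\cite{MP} holds without smoothness or compactness.

The difficulty is one of uniformity. In a given full language, any one component of a Douady space can be described using finitely many parameters. But all the powers $X^n$ contribute, and naming infinitely many points destroys $\aleph_0$-categoricity. Moreover, flatness depends on infinitesimal data. So one has to show that the infinitesimal structure of all subvarieties of all powers of $X$ is controlled by a single finite set of parameters. This is Theorem~\ref{formal}: in a suitable $\aleph_0$-categorical language, every model-theoretic automorphism of $X$ is accompanied by isomorphisms of completed local rings that respect all subvarieties.

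In Section~2 we relate boundedness to triviality, and in Section~3 we construct an $\aleph_0$-categorical language whose types are connected manifolds. Theorem~\ref{formal} is proved in Sections~4 and~5, first for generic tuples and then in general, and is applied to Douady spaces in Section~6. Two of the ideas come from elsewhere. That algebraic dimension zero forces generic local homogeneity is familiar from Dumitrescu's work on geometric structures~\cite{Du}. The passage from generic to arbitrary tuples is modelled on Shelah's stable systems of models~\cite[XII.2]{Sh}.

\smallskip

Throughout, $X$ is a Zariski open subset of a reduced and irreducible compact complex space $\bar X$, and $r=\dim X>0$. A subset of $X^n$ is {\em closed} if it is the trace of a complex-analytic subset of $\bar X^n$, and $\cA(X)$ has a predicate for each closed set. Words such as ``connected'' and ``near'' refer to the Euclidean topology. A {\em hypersurface} of an irreducible set is an irreducible closed subset of codimension one. We write $\cA$ for the many-sorted structure of all compact complex varieties and $\cA'$ for a saturated elementary extension. ``Definable'' allows parameters, and $\acl$ includes imaginaries.

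We use the basic model theory of $\cA$ freely; see~\cite{ret,PS}. Definable sets are constructible and have finite Morley rank, and imaginaries are eliminated. Complex dimension is definable in families, is additive, and detects forking. Definable families of subsets of $X^n$ can be parametrised by tuples from $X$. We also need the following standard facts.

\begin{fact}\label{geom}
\begin{itemize}
\item[(a)] The irreducible components of the closures of the members of a definable family are uniformly definable and bounded in number. Their singular loci, and the critical loci of co-ordinate projections on them, are uniformly definable. (This follows from Stein factorisation and generic smoothness by noetherian induction; cf.~\cite{ret}.)
\item[(b)] For fixed $m$ and closed $V\subseteq X^n$, the algebras $\cO_{X^n,a}/\fm_a^{m+1}$ and the images in them of the ideal of $V$ are definable in $\cA$, uniformly in $a$ \cite{jets}.
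\item[(c)] Given a definable set and a holomorphic map of its compact ambient space to a compact variety, the target has a finite partition into locally closed sets over which the given set is a topological fibre bundle \cite[I.1.5, I.1.7]{GM}.
\item[(d)] The Hilbert--Samuel function of a closed set is constant on a dense open subset of any given irreducible locally closed set \cite[\S9]{BM}.
\item[(e)] A compact complex variety without nonconstant meromorphic functions has finitely many hypersurfaces \cite{FF}.
\end{itemize}
\end{fact}

A stable theory is {\em totally trivial} if, whenever $a$ is independent over $C$ from $b$ and from $b'$, it is independent over $C$ from $bb'$. Imaginaries are allowed here.

\begin{fact}\label{stab}
\begin{itemize}
\item[(a)] An $\aleph_0$-categorical $\omega$-stable theory is one-based \cite{CHL,gst}.
\item[(b)] A theory of finite Morley rank all of whose minimal types are trivial is one-based and totally trivial \cite{Go,gst}.
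\item[(c)] A nontrivial minimal type in $\cA'$ is nonorthogonal to a strongly minimal definable group. A connected group definable in $\cA$ is definably an extension of a complex torus by a linear algebraic group \cite{ret,PS}.
\end{itemize}
\end{fact}

\begin{definition}[cf.~\cite{sat,MP}]
A countable language $\cL$, interpreted on $X$, is {\em full} if $(X,\cL)$ and $\cA(X)$ have the same definable sets. It is {\em analytic} if the automorphisms of $(X,\cL)$ take closed sets to closed sets. We call $X$ {\em essentially $\aleph_0$-categorical} if it is $\aleph_0$-categorical in some full countable language.
\end{definition}

For $\cL$ full and countable, $(X,\cL)$ is $\omega$-stable of finite rank. It is also saturated, because an irreducible variety is not a union of fewer than $2^{\aleph_0}$ proper closed subsets.

Let $D(\bar X^n)$ be the reduced Douady space, and $Z_c\subseteq\bar X^n$ the complex subspace given by a point $c$. For $Y\subseteq X^n$ irreducible and closed, let $[Y]$ be the point given by the reduced closure of $Y$ in $\bar X^n$. By a {\em flat family} we mean an irreducible complex-analytic set $C\subseteq D(\bar X^n)$ containing a point of the form $[Y]$. All nearby points of $C$ are then of this form (see~\cite{Fu,sat}). The {\em trace} of $C$ is the set of nonempty complex subspaces $Z_c\cap X^n$ with $c\in C$.

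\begin{definition}[The Douady language]\label{douady}
A {\em prime component} for $X^n$ is a trace that is maximal under inclusion. Let $\cA_X$ be the structure whose sorts are $X$ and the prime components for all $X^n$, with the incidence relations between points and subspaces. The language $\LD$ has one predicate for each subset of a power of $X$ that is $0$-definable in $\cA_X$.
\end{definition}

For compact $X$, the prime components are the irreducible components of $D(X^n)$ containing some $[Y]$. So $\LD$ is then the Douady language of~\cite{MP}, which is full and countable as soon as $X$ has any full countable language. For noncompact $X$ no definition is given in~\cite{MP}; ours uses traces in order to disregard what happens in $\bar X\setminus X$.

\section{Boundedness and triviality}

\begin{definition}
We say that $X^n$ is {\em bounded} if all its irreducible closed subsets belong to one definable family.
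\end{definition}

By Fact~\ref{geom}(a), the canonical parameters of these subsets then form a definable set $\Omega_n$ in $\cA(X)^{\eq}$. We identify each subset with its parameter, so that $X\subseteq\Omega_1$.

\begin{proposition}\label{catbdd}
If $X$ is essentially $\aleph_0$-categorical then $X^2$ is bounded.
\end{proposition}

\begin{proof}
Work in a full countable language in which $X$ is $\aleph_0$-categorical. The $2$-types over the model $X$ are the generic types of the irreducible closed subsets of $X^2$. Let $q$ be one of them. By one-basedness $q$ does not fork over some $y\in X^2$. Choose $y'\in X^2$ realising $q|\acl(y)$ and put $y_q=(y,y')$. Then $q$ is the unique nonforking extension of $q|y_q$. Hence distinct types $q,q'$ have distinct restrictions to any tuple containing $y_q$ and $y_{q'}$.

Let $Y$ be the locus of $q$. For a tuple $t$ containing $y_q$, let $Q_t$ be the definable set isolating $q|t$. For $t$ of a given length these sets are defined by finitely many formulas, as $q$ and $t$ vary, so their closures have boundedly many components. If $\dim Q_t>\dim Y$, adjoin to $t$ the tuples $y_{q'}$ for the generic types $q'$ of the components of largest dimension. This lowers $\dim Q_t$. After at most $2r$ steps $Y$ is a component of the closure of $Q_t$, and the length of $t$ is bounded independently of $Y$. Apply Fact~\ref{geom}(a).
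\end{proof}

{\em From now until Theorem~\ref{main} we assume that $X^2$ is bounded.} In the rest of this section we work in $\cA'$, with all points of $\cA$ named.

\begin{proposition}\label{trivial}
All minimal types in the theory of $\cA(X)^{\eq}$ are trivial. So $X$ is one-based and totally trivial, both in $\cA(X)$ and in any full countable language.
\end{proposition}

\begin{proof}
Suppose not. By Fact~\ref{stab}(c), over some parameters a generic point of a strongly minimal group $H$ is algebraic over a tuple from $X$. Adding entries of the tuple to the parameters, we may assume it is algebraic over a single point of $X$. So there is a definable $R\subseteq X\times H$ with finite fibres over $X$ and cofinite projection to $H$. By elementarity such an $R$ exists in $\cA$, for some infinite definable group $H$. The identity component of $H$ either has a nontrivial torus quotient or is algebraic, and in the second case it maps definably onto a cofinite subset of $\CC^*$. We may therefore assume that $H$ is a nontrivial complex torus or $\CC^*$, and that $R$ has dense projection to $H$ and fibres of size at most $\nu$ over $X$.

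Take $(x,h)\in R$ with $h$ generic in $H$, and let $\mu$ be the number of strong types extending $\tp(x/h)$. Write $H$ additively. For $m\geq1$ choose $x'$ with $\tp(x',mh)=\tp(x,h)$, and let $Y_m=\loc(x,x')\subseteq X^2$. Then $h\in\acl(mh)\subseteq\acl(x')$, and $h$ has at least $m$ conjugates over $mh$. The automorphisms over $mh$ that preserve $\stp(x'/mh)$ form a subgroup of index $\mu$, and each agrees on $\acl(mh)$ with an automorphism fixing $x'$. So $h$ has at least $m/\mu$ conjugates over $x'$.

Each of these is $R$-related to the generic points of some component of the fibre of $Y_m$ over $x'$, and one component accounts for at most $\nu$ conjugates. The fibre thus has at least $m/\mu\nu$ components. As the $Y_m$ belong to one definable family, this contradicts Fact~\ref{geom}(a). The last assertion is Fact~\ref{stab}(b).
\end{proof}

\begin{corollary}\label{orth}
\begin{itemize}
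\item[(a)] If $D$ has a finite-to-one definable map to $X^n$, then every definable map from $D$ to an algebraic variety has finite image. Likewise, a definable family of subsets of an algebraic variety, indexed by $D$, has finitely many members.
\item[(b)] Every irreducible closed subset of $X^n$ has finitely many hypersurfaces.
\end{itemize}
\end{corollary}

\begin{proof}
If (a) failed, then by elimination of imaginaries in $\CC$ a generic point of the affine line would be algebraic over a tuple from $X$. This would give a nontrivial minimal type. Part (b) follows from (a) and Fact~\ref{geom}(e).
\end{proof}

Write $\pi_{ij}(x)=(x_i,x_j)$, where $i=j$ is allowed.

\begin{lemma}\label{binary}
If $Y\subseteq Y'$ are irreducible closed subsets of $X^n$ and $\overline{\pi_{ij}Y}=\overline{\pi_{ij}Y'}$ for all $i,j$, then $Y=Y'$. Consequently every irreducible closed $Y\subseteq X^n$ is a component of $\bigcap_{i,j}\pi_{ij}^{-1}(\overline{\pi_{ij}Y})$, and $X^n$ is bounded.
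\end{lemma}

\begin{proof}
We may assume $n>2$ and, by induction, that the projections of $Y$ and $Y'$ to the first $n-1$ co-ordinates have the same closure. Let $(c,a)$ be generic in $Y$, with $c=(c_1,\dots,c_{n-1})$. Let $a'$ be generic over $\acl(c)$ in a component of $Y'_c$ containing $a$. Then $(c,a')$ is generic in $Y'$. For each $j$ we have $\loc(a/\acl(c_j))\subseteq\loc(a'/\acl(c_j))$, and by hypothesis the dimensions agree. So $\stp(a/c_j)=\stp(a'/c_j)$.

Let $e$ list the canonical bases of these $n-1$ types. By one-basedness $e\in\acl(a)\cap\acl(a')\cap\acl(c)$. Over $e$, the point $a$ is independent from each $c_j$, and hence from $c$ by total triviality. Thus $\dim(a/c)=\dim(a)-\dim(e)$. The same holds for $a'$, so $\dim Y=\dim Y'$. The consequences follow, using Fact~\ref{geom}(a).
\end{proof}

Fix $K\geq1$ and let $\Omega$ be the disjoint union of $\Omega_0,\dots,\Omega_K$. An {\em operation} is a definable assignment of a finite subset of $\Omega$ to each point of some $\Omega^l$.

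\begin{lemma}\label{locfin}
Given finitely many operations, every finite subset of $\Omega$ is contained in a finite subset closed under them.
\end{lemma}

\begin{proof}
Let $d=\dim\Omega$. We first find a definable family $(D_t)$, indexed by tuples from $X$, such that each type $p$ in $\Omega^{d+1}$ over $\cA$ contains a standard $D_t$ of dimension $\dim p$. Take a definable surjection $f$ from a subset of some $X^N$ to $\Omega^{d+1}$. Lift $p$ to a type with locus $Y\in\Omega_N$. The set
$$\{w:\dim(Y\cap f^{-1}(w))\geq\dim Y-\dim p\}$$
belongs to $p$ and has dimension $\dim p$, and all such sets lie in one definable family.

For $S\subseteq\Omega$, let $\cl(S)$ be the union of $S$ and those fibres $(D_t)_w\subseteq\Omega$ that are finite, where $t$ and $w\in\Omega^d$ have their entries in $S$. If $S$ is finite then so is $\cl(S)$.

Suppose $z\in\Omega(\cA')$ is algebraic over a tuple $a$ from $\Omega(\cA')$. Select entries of $a$ one at a time for as long as this lowers the dimension of $z$. By total triviality $z$ is algebraic over the selected entries, of which there are at most $d$. Pad them with standard points to $w\in\Omega^d$. If $D_t$ is chosen as above for $\tp(w,z)$, then $(D_t)_w$ is finite. So $z\in\cl(a\cup P)$ for some finite standard $P$. By compactness, for every operation $R$ there is one finite standard $P$ with $R(a)\subseteq\cl(a\cup P)$ for all $a$.

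Each element of $\cl(\cl(S))$ lies in $\cl(\cl(a))$ for a tuple $a$ from $S$ of fixed length, and $a\mapsto\cl(\cl(a))$ is an operation. Choose $P$ to work for this operation and the given ones. If $S\supseteq P$ is finite, then $\cl(\cl(S))=\cl(S)$, and so $\cl(S)$ is closed under the given operations.
\end{proof}

\section{The language of strata}

Choose a definable $\Theta\subseteq X^N\times X^2$ having all irreducible closed subsets of $X^2$ among its fibres, and take $K=\max(N,r)+2$. A {\em co-ordinate map} is a map $x\mapsto(x_{i_1},\dots,x_{i_l})$ between powers of $X$. Until Proposition~\ref{strata}, co-ordinate maps other than the $\pi_{ij}$ are between powers with exponents at most $K$.

Let $Y\in\Omega$, let $\pi$ be a co-ordinate map defined on $Y$, and put $Y'=\overline{\pi Y}$. Let $Y^\pi$ be the largest Zariski open subset of $Y$ such that
\begin{itemize}
\item $Y^\pi$ is smooth and $\pi$ is a submersion from it to the smooth locus of $Y'$, and
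\item $Y^\pi$ misses every hypersurface of every component of every fibre of $\pi|_Y$.
\end{itemize}
It is nonempty by Corollary~\ref{orth}(b), and uniformly definable in $Y$ by boundedness and Fact~\ref{geom}(a). Applying Fact~\ref{geom}(c) to the total family, we get a dense open $Y_\pi\subseteq Y'$, uniformly definable in $Y$, over which $Y^\pi$ is a topological fibre bundle.

By Lemma~\ref{locfin} there is a finite $\cY\subseteq\Omega$ with the following properties. It contains $X^n$ for $n\leq K$, and $\Theta$ is a boolean combination of its members. For $Y,Y_1\in\cY$ and each co-ordinate map $\pi$, it contains the components of the closures of
$$Y\cap Y_1,\qquad \pi Y,\qquad \pi^{-1}Y,\qquad Y\setminus Y^\pi,\qquad \overline{\pi Y}\setminus Y_\pi,$$
whenever these make sense. So each $a\in X^n$ with $n\leq K$ lies in a smallest member $Y(a)$ of $\cY$. For $Y\in\cY$, the set $Y^\circ=\{a:Y(a)=Y\}$ is dense and open in $Y$.

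For arbitrary $n$ and $a\in X^n$, set
$$F(a)=\bigcap_{i,j}\pi_{ij}^{-1}\big(Y(a_i,a_j)\big),\qquad E(a)=\bigcap_{i,j}\pi_{ij}^{-1}\big(Y(a_i,a_j)^\circ\big).$$
Then $E(a)$ is open in the closed set $F(a)$. The {\em stratum} $\Sigma(a)$ is the connected component of $a$ in $E(a)$. The strata partition each $X^n$ into finitely many definable sets. By connectedness, $\Sigma(a)$ projects into $\Sigma(a_I)$ for every subtuple $a_I$.

\begin{lemma}\label{small}
Suppose $a\in X^n$, $n\leq K$, and $\pi$ is a co-ordinate map. Put $Y=Y(a)$ and $Y'=Y(\pi a)$.
\begin{itemize}
\item[(a)] $Y'=\overline{\pi Y}$, $Y^\circ\subseteq Y^\pi$, and $\pi(Y^\circ)\subseteq Y'^\circ\subseteq Y_\pi$.
\item[(b)] The fibres of $Y\setminus Y^\circ$ over $Y'^\circ$ have dimension less than $\dim Y-\dim Y'$.
\item[(c)] $E(a)$ is smooth and $\Sigma(a)=Y^\circ$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the minimality of $Y$ and $Y'$ and the closure properties of $\cY$. By (a), the part of $Y\setminus Y^\circ$ over $Y'^\circ$ is a finite union of sets $Y_1^\circ$, with $Y_1\subsetneq Y$, each mapping submersively to $Y'^\circ$. This gives (b).

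The components of $F(a)$ belong to $\cY$. Any one that passes through $a$ contains $Y$, and so equals $Y$ by Lemma~\ref{binary}. The same lemma shows that $Y\cap E(a)=Y^\circ$. As this applies at every point of $E(a)$, (c) follows.
\end{proof}

Call a map $Z\to B$ of manifolds {\em tame} if, for each finite covering $\tilde Z\to Z$, the composite $\tilde Z\to B$ factors as an open surjection $\tilde Z\to\tilde B$ with connected fibres, followed by a finite covering $\tilde B\to B$. A composite of tame maps is tame.

\begin{proposition}\label{strata}
For every $a\in X^n$ the set $E(a)$ is smooth, and each projection $\Sigma(a)\to\Sigma(a_I)$ is a tame surjective submersion.
\end{proposition}

\begin{proof}
We use induction on $n$. It suffices to treat the projection to $B=\Sigma(a_1,\dots,a_{n-1})$. For $I\subseteq\{1,\dots,n-1\}$ of size less than $K$, let
$$\delta(I)=\dim Y(a_I,a_n)-\dim Y(a_I).$$
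This does not increase as $I$ grows, and $\delta(\emptyset)\leq r$. So we can choose $I$ with $|I|\leq r$ and $\delta(I\cup\{j\})=\delta(I)=:\delta$ for all $j<n$. Let $Q=Y(a_I,a_n)^\pi$, where $\pi$ forgets the last co-ordinate. Let $T$ be the connected component of $a$ in
$$\{(b,x)\in B\times X:(b_I,x)\in Q\}.$$
By Lemma~\ref{small}, $T$ is a manifold, and $T\to B$ is a surjective submersion and a topological fibre bundle, with fibres of dimension $\delta$.

Fix $j<n$ and put $J=I\cup\{j\}$. The fibre product of $Y(a_J)^\circ$ and $Q$ over $Y(a_I)$ is a manifold. It contains $Y(a_J,a_n)^\circ$, and by the choice of $I$ has the same dimension. So the two coincide near $(a_J,a_n)$. By the identity theorem, all of $T$ projects into $Y(a_J,a_n)$. As $j$ was arbitrary, $T\subseteq F(a)$. Conversely, near $a$ we have $F(a)\subseteq T$, by induction and Lemma~\ref{small}(c). Hence $E(a)$ is smooth at $a$, and likewise at all its points.

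Each fibre of $T\to B$ embeds in a fibre of $Y(a_J,a_n)$ over $Y(a_J)^\circ$. By Lemma~\ref{small}(b), applied for every $j$, the set $T\setminus E(a)$ has dimension less than $\delta$ in each fibre. By the second condition defining $Q$, it has codimension at least two in each fibre. So $T\cap E(a)$ is connected. It contains $\Sigma(a)$, because $\Sigma(a)$ projects into $B$ and into $Y(a_I,a_n)^\circ$. Thus $\Sigma(a)=T\cap E(a)$, and $\Sigma(a)\to B$ is a surjective submersion.

Since $T\setminus\Sigma(a)$ has codimension at least two, a finite covering of $\Sigma(a)$ extends to a finite covering $\tilde T$ of $T$. This is again a fibre bundle over $B$, and the components of its fibres form a finite covering of $B$. Removing a proper analytic subset from such a component leaves it nonempty and connected. This proves tameness.
\end{proof}

Let $\cL$ be the language with a predicate for each stratum.

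\begin{proposition}\label{language}
The language $\cL$ is full and $(X,\cL)$ is $\aleph_0$-categorical, its complete types being the strata. For a finite tuple $t$ from $X$, the strong types over $t$ are the connected components $W$ of the fibres $\Sigma_t$ of strata. The nonforking extension of such a type is the generic type of $W$.
\end{proposition}

\begin{proof}
The diagonal is a union of strata. By Proposition~\ref{strata}, unions of strata are closed under boolean operations, permutations of co-ordinates, products with $X$ and projections. So they are exactly the $0$-definable sets, and there are finitely many in each $X^n$. This gives $\aleph_0$-categoricity.

Let $\Sigma\to\Sigma'$ be a projection of strata. By tameness, the relation of lying in the same connected component of a fibre is open and closed in $\Sigma\times_{\Sigma'}\Sigma$, in the Euclidean topology. As strata are connected, this relation is a union of strata. In particular, the components of $\Sigma_t$ are definable in $(X,\cL)$ over $\acl(t)$.

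Since $\Theta$ is $0$-definable, Lemma~\ref{binary} shows that an irreducible closed $Y\subseteq X^n$ is a component of a closed set definable in $(X,\cL)$, over $t$ say. That set is a finite union of components of fibres $\Sigma_t$, and one of these is a dense subset of $Y$. Fullness follows by induction on dimension.

The dimension of a definable set depends only on the type of its parameters, again by Proposition~\ref{strata}. Consider a $t$-definable finite equivalence relation on $\Sigma_t$ that refines the partition into components. Its classes all have the same dimension, so each is dense in its component, and therefore equal to it. Hence the components $W$ are the strong types. The generic type of $W$ is characterised by dimension. So it is invariant under automorphisms fixing $\acl(t)$, and does not fork over $t$.
\end{proof}

From here on, types, independence and $\acl$ are computed in the saturated structure $(X,\cL)^{\eq}$, unless we say otherwise. We identify a strong type with its set of realisations.

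\section{Formal homogeneity: the generic case}

Let $\cV$ be the finite set of closures of strata in $X^2$. Note that $X^2\in\cV$.

\begin{definition}
Let $\sigma:S\to S'$ be a bijection between subsets of $X$. A {\em lift} of $\sigma$ is a family of $\CC$-algebra isomorphisms $\phi_x:\hat\cO_{X,x}\to\hat\cO_{X,\sigma x}$, for $x\in S$, such that $\phi_x\hat\otimes\phi_y$ carries the completed ideal of $V$ at $(x,y)$ onto its completed ideal at $(\sigma x,\sigma y)$, for all $x,y\in S$ and $V\in\cV$. An {\em $m$-lift} is defined in the same way, modulo the $(m+1)$st powers of the maximal ideals.
\end{definition}

Lifts can be composed, inverted and restricted. We shall impose further conditions on them, of two kinds: that $\phi_x$ be a given isomorphism, or that the completed ideal of a given closed set be preserved at a given tuple.

\begin{lemma}\label{compact}
Suppose that, for each $m$, every finite part of a family of such conditions can be met by an $m$-lift on every finite subset of $S$. Then some lift meets them all.
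\end{lemma}

\begin{proof}
The sets of $m$-lifts in question are nonempty torsors under linear algebraic groups, and form an inverse system with equivariant transition maps. Cosets of algebraic subgroups satisfy the descending chain condition, and their images and nonempty preimages are again such cosets. So the limit is nonempty, by \cite[III, \S7.4, Theorem~1]{Bo}.
\end{proof}

The point of the next proposition is that $A'$ depends neither on the number of points nor on the order of the jets.

\begin{proposition}\label{generic}
Let $A=\acl(t)$, for a finite tuple $t$ from $X$. There is a finite tuple $t'\supseteq t$ such that $A'=\acl(t')$ has the following properties. Suppose $\sigma:S\to S'$ is elementary over $A$, and each of $S,S'\subseteq X$ is independent from $A'$ over $A$.
\begin{itemize}
\item[(a)] There is a lift of $\sigma$.
\item[(b)] If $S_0\subseteq S$ and $\sigma$ is elementary over $\acl(A\cup S_0)$, then there is a lift that is the identity at each point of $S_0$.
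\end{itemize}
\end{proposition}

\begin{proof}
There are finitely many strong types $W$ over $A$ in $X$ and in $X^2$. In each we choose a dense open subset $U_W$, as follows.

For $W\subseteq X^2$, we require that $U_W$ miss all hypersurfaces of $W$, and that the Hilbert--Samuel function of each $V\in\cV$ be constant on $U_W$. This is possible by Corollary~\ref{orth}(b) and Fact~\ref{geom}(d).

For $W\subseteq X$, we first require that the Hilbert--Samuel function of $X$ be constant on $U_W$. The spaces $T_x^*=\fm_x/\fm_x^2$ then form a vector bundle on $U_W$. Consider the definable sets of pairs $(x,\mathcal F)$, where $\mathcal F$ is a flag of some fixed type in $T^*_x$, that have finite fibres over $U_W$ and dense projection to it. Choose one, $\mathfrak F_W$, whose flags are as long as possible. Shrink $U_W$ so that $\mathfrak F_W\to U_W$ is a finite holomorphic covering.

Let $t'\supseteq t$ be a tuple over which all the $U_W$ are defined. By Lemma~\ref{compact} we may assume that $S$ is finite, and need only produce $m$-lifts for a fixed $m\geq1$.

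(a) Enumerate $S$ and let $W\subseteq X^n$ be its strong type over $A$. Let $W_i$ and $W_{ij}$ be the strong types of its entries and of their pairs. Let $U\subseteq W$ be the open set of tuples $b$ with $b_i\in U_{W_i}$ and $(b_i,b_j)\in U_{W_{ij}}$ for all $i,j$. It is a connected manifold. By independence it contains the chosen enumeration of $S$ and its image under $\sigma$.

\begin{claim}\label{nohyp}
$U$ has no hypersurfaces.
\end{claim}

\begin{proof}[Proof of Claim~\ref{nohyp}]
If $D$ were one, then by Lemma~\ref{binary} some $\pi_{ij}D$ would not be dense in $W_{ij}$. By Proposition~\ref{strata}, $\pi_{ij}:W\to W_{ij}$ is a submersion. So the closure of $\pi_{ij}D$ would be a hypersurface of $W_{ij}$ meeting $U_{W_{ij}}$.
\end{proof}

Let $\tilde U$ be a connected component of the finite covering of $U$ obtained by choosing a flag from $\mathfrak F_{W_i}$ at each $b_i$. Put $R_i=\CC[y_i]/(y_i)^{m+1}$, where $y_i$ is a tuple of $\dim T^*_{b_i}$ variables, and fix a flag of the appropriate type in the span of $y_i$. Let $\Gamma$ be the product over $i$ of the groups of automorphisms of $R_i$ whose linear parts preserve that flag. Its unipotent radical $R_u(\Gamma)$ is the kernel of its action on the graded pieces of the flags.

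A {\em chart} at a point $\beta\in\tilde U$ over $b$ is a family of surjections $R_i\to\cO_{X,b_i}/\fm^{m+1}$ that match the flags. A chart determines a list of subspaces of fixed vector spaces: the kernels of these surjections, and the preimages of the truncated ideals of the $V\in\cV$ at the points $(b_i,b_j)$. Their dimensions do not depend on $\beta$, so the list is a point in a fixed product $\mathbb G$ of Grassmannians. The charts at $\beta$ give exactly one $\Gamma$-orbit $o(\beta)\subseteq\mathbb G$, and equality of two orbits yields an $m$-lift between the underlying tuples. So we must show that $o$ is constant.

By Fact~\ref{geom}(b) and Corollary~\ref{orth}(a), $o$ takes finitely many values. Hence it has a constant value $\Gamma f_0$ on a dense Zariski open $\tilde U_0\subseteq\tilde U$. Let $H$ be the stabiliser of $f_0$.

\begin{claim}\label{affine}
$\Gamma/H$ is affine.
\end{claim}

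\begin{proof}[Proof of Claim~\ref{affine}]
Two charts at $\beta\in\tilde U_0$ that both give $f_0$ differ by an element of $H$. Suppose $H$ preserved a subspace lying strictly between two consecutive terms of the $i$th flag. Transporting it by such charts, we would get a refinement of the flag in $T^*_{b_i}$, definably in $\beta\in\tilde U_0$. For fixed $b_i$ only finitely many refinements would occur, by Corollary~\ref{orth}(a). This contradicts the choice of $\mathfrak F_{W_i}$.

So $H$ acts irreducibly on each graded piece, and therefore $R_u(H)\subseteq R_u(\Gamma)$. This is a known criterion for $\Gamma/H$ to be affine (cf.~\cite{CPS}). Indeed, $\Gamma/R_u(H)$ is the product of a Levi subgroup of $\Gamma$ and the affine space $R_u(\Gamma)/R_u(H)$, and $\Gamma/H$ is its quotient by a free action of the reductive group $H/R_u(H)$.
\end{proof}

The truncated local rings of $X$ and of the $V\in\cV$ have constant dimension along $U$, so they form vector bundles. Near any point of $\tilde U$ we can therefore choose charts holomorphically, and obtain a holomorphic map $f$ to $\mathbb G$. On $\tilde U_0$ it takes values in $\Gamma f_0\cong\Gamma/H$. By Claim~\ref{nohyp} the complement of $\tilde U_0$ has codimension at least two. By Claim~\ref{affine} and Hartogs' theorem, the map into $\Gamma/H$ extends across this complement, and by continuity the extension is $f$. Thus $o$ is constant, proving (a).

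(b) Let $d$ enumerate $S_0$, let $b$ enumerate $S\setminus S_0$, and put $b'=\sigma b$. Write $b\sim_d b'$ if the map $db\mapsto db'$ has an $m$-lift that is the identity at $d$. As a condition on $(d,b,b')$ this is definable, over a finite set $B$ say. For fixed $d$ it is an equivalence relation with finitely many classes. To see this, fix charts at the entries of $d$ and dispense with flags. The class of $b$ is then determined by an orbit in one of finitely many products of Grassmannians, and Corollary~\ref{orth}(a) applies.

We must show that $b\sim_db'$. By comparing both with a realisation of $\stp(b/Ad)$ independent from $bb'A'$ over $Ad$, we may assume that the whole tuple $dbb'$ is independent from $A'$ over $A$. The condition $b\sim_db'$ is preserved by any map on $dbb'$ that has a lift, since we can conjugate by the lift. So by (a) we may replace $dbb'$ by a realisation of its strong type over $A$ that is independent from $A'B$ over $A$. Then $b$ and $b'$ have the same strong type over $ABd$, and hence $b\sim_db'$.
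\end{proof}

\section{Formal homogeneity: the general case}

One cannot simply iterate Proposition~\ref{generic} until no exceptional tuples remain, since each enlargement of $A$ may create new ones. We iterate it a fixed number of times, and glue the resulting lifts with the help of auxiliary generic points.

By a {\em flat} we mean the algebraic closure of a finite subset of $(X,\cL)^{\eq}$. Since $U$-rank is finite, the flats form a lattice whose intervals have finite length, with meet $c\cap d$ and join $c\vee d=\acl(c\cup d)$. By one-basedness, $c$ and $d$ are independent over $c\cap d$. The lattice is distributive: over $(c\cap d_1)\vee(c\cap d_2)$ the flat $c$ is independent from $d_1$ and from $d_2$, and so from $d_1\vee d_2$ by total triviality.

It follows that each flat has finitely many subflats and is the join of the join-irreducible ones. A join-irreducible flat $e$ has a largest proper subflat $e^-$, and if $e\subseteq c\vee d$ then $e\subseteq c$ or $e\subseteq d$.

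\begin{lemma}\label{system}
Let $D$ be a flat and $\Lambda$ its lattice of subflats. There are algebraically closed sets $M(c)$, for $c\in\Lambda$, such that:
\begin{itemize}
\item[(a)] $M(c)\cap D=c$ and $M(c)\cap M(d)=M(c\cap d)$;
\item[(b)] for each flat $f\subseteq M(D)$ and each $c\in\Lambda$, there is an elementary map $\tau$ on $f$ that fixes $f\cap M(c)$ pointwise and sends $f\cap M(d)$ into $M(c\cap d)$ for all $d\in\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
We build an increasing sequence of flats, starting with $D$. We also assign labels $\lambda(e)\in\Lambda$ to their join-irreducible subflats, in an order-preserving way, starting with $\lambda(e)=e$ for $e\subseteq D$. The labelling extends to a join-preserving map on all subflats.

Let $g$ be the flat built so far. A task consists of a join-irreducible flat $e$ with $e^-\subseteq g$, taken up to conjugacy over $e^-$, and some $\ell\in\Lambda$ containing $\lambda(e^-)$. To perform it, choose a conjugate $e'$ of $e$ over $e^-$ that is independent from $g$ over $e^-$, replace $g$ by $g\vee e'$, and put $\lambda(e')=\ell$. The only new join-irreducible subflat is $e'$. Countably many tasks arise, and we perform each infinitely often. Let $M(c)$ consist of the elements $x$ of the union with $\lambda(\acl(x))\subseteq c$. Then (a) holds.

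For (b), begin with the identity on the flat $f\cap M(c)$. Treat the remaining join-irreducible $e\subseteq f$ in an order compatible with inclusion, arranging that $\lambda(\tau e)=\lambda(e)\cap c$. Suppose $\tau$ is defined on a flat $g$ containing $e^-$ but not $e$. Then $\lambda(\tau e^-)=\lambda(e^-)\cap c$. By construction, $\tau|_{e^-}$ extends to an elementary map from $e$ onto a flat $e'\subseteq M(D)$ that has label $\lambda(e)\cap c$ and is not contained in $\tau g$. Now $e$ is independent from $g$ over $e^-$, and $e'$ is independent from $\tau g$ over $\tau e^-$. By stationarity the two maps extend to an elementary map on $g\vee e$.
\end{proof}

Put $\rho=2r$, which bounds the $U$-rank of $X^2$. Define flats
$$\acl(\emptyset)=A_\rho\subseteq A_{\rho-1}\subseteq\dots\subseteq A_0\subseteq A_{-1}$$
by taking $A_{j-1}$ to be the $A_j'$ of Proposition~\ref{generic}. From now on $A=A_{-1}$, and $G$ is the group of automorphisms of $(X,\cL)$ fixing $A$ pointwise. Its orbits on $X^n$ are the finitely many strong types over $A$.

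\begin{proposition}\label{lift}
Every $\sigma\in G$ has a lift.
\end{proposition}

\begin{proof}
By Lemma~\ref{compact} it is enough to find a lift on a finite set $S$. Apply Lemma~\ref{system} to $D=\acl(A\cup S)$. By a lift on $M(c)$ we mean one on $M(c)\cap X$. Let
$$\Lambda_j=\{c\in\Lambda: A_j\subseteq c\text{ and }U(c/A_j)\leq j\},$$
so that $\Lambda_{-1}=\emptyset$. We show by induction on $j$ that there is a single family $\phi=(\phi_x)$ whose restriction to each $M(c)$, for $c\in\Lambda_j$, is a lift of $\sigma$. The case $j=\rho$ suffices, since $\acl(x,y)\in\Lambda_\rho$ for all $x,y\in S$, and being a lift is a condition on pairs.

Suppose $\phi$ is given on the union of the $M(d)$ with $d\in\Lambda_{j-1}$, and let $c\in\Lambda_j$. If $c\vee A_{j-1}\in\Lambda_{j-1}$ there is nothing to do. Otherwise call $c$ {\em new}. For new $c$ we have $U(c/A_{j-1})=U(c/A_j)=j$. So $M(c)\cap A_{j-1}=c\cap A_{j-1}=A_j$, and $M(c)$ is independent from $A_{j-1}$ over $A_j$. The same is true of $\sigma M(c)$. Proposition~\ref{generic}(a) gives a lift $\psi$ of $\sigma$ on $M(c)$.

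Let $c_1,\dots,c_l$ be the proper subflats of $c$ that contain $A_j$. They have rank less than $j$ over $A_j$, so $\phi$ is already a lift on each $M(c_i)$. By Lemma~\ref{system}(a), $M(c)$ meets the domain of $\phi$, and $M(c')$ for every other new $c'$, only within $\bigcup_iM(c_i)$. It therefore suffices to modify $\psi$ so that it agrees with $\phi$ on each $M(c_i)$.

Suppose they agree on $M(c_h)$ for all $h<i$. Then $g=\psi^{-1}\phi$ is a lift of the identity map on $M(c_i)$, and it is trivial on $M(c_h\cap c_i)$ for $h<i$. We claim that $g$ extends to a lift $\tilde g$ of the identity on $M(c)$ that is trivial on $M(c_h)$ for $h<i$. Replacing $\psi$ by $\psi\tilde g$ then gives agreement for all $h\leq i$, and finishes the proof.

By Lemma~\ref{compact} it is enough to define $\tilde g$ on a finite set $b\subseteq M(c)\cap X$. Apply Lemma~\ref{system}(b) to $f=\acl(A_j\cup b)$ and $c_i$, obtaining $\tau:f\to M(c_i)$. Both $b$ and $\tau b$ lie in $M(c)$, and $\tau$ fixes $\acl\big(A_j\cup(b\cap M(c_i))\big)$ pointwise. By Proposition~\ref{generic}(b), $\tau|_b$ has a lift $\theta$ that is the identity on $b\cap M(c_i)$. Put
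$$\tilde g_x=\theta_x^{-1}\,g_{\tau x}\,\theta_x\qquad(x\in b).$$
This is a lift of the identity on $b$. If $x\in M(c_i)$ then $\tilde g_x=g_x$. If $x\in M(c_h)$ with $h<i$, then $\tau x\in M(c_h\cap c_i)$, so $\tilde g_x$ is trivial.
\end{proof}

A lift respects intersections of pull-backs of members of $\cV$, but it might exchange local branches that belong to different irreducible components. We next show that this can be avoided.

\begin{lemma}\label{branches}
Every $\sigma\in G$ has a lift that preserves, at every point, the completed ideal of $\overline W$ for every strong type $W$ over $A$.
\end{lemma}

\begin{proof}
Write $A=\acl(t)$. If $z\in W$ then $W$ is open in the fibre $F=F(t,z)_t$, so $\overline W$ is a component of $F$. Consider a lift of a map that fixes the entries of $t$. It preserves the completed ideals of $F$, since these are obtained from the ideals of members of $\cV$ by taking sums, restricting to the fibre, and taking radicals.

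Fix a tuple $b$ of distinct points that includes the entries of $t$. Fix also finitely many requirements, each asking that some $\overline W$ be preserved at some tuple $b_J$ of entries of $b$. By Lemma~\ref{compact} it suffices to meet these by a lift of $b\mapsto b'$, for each $b'$ in the strong type of $b$ over $A$. That type is connected and lifts compose, so we need only treat $b'$ near $b$.

Consider one requirement, with $F$ as above. Let $\fp_1,\dots,\fp_l$ be the minimal primes over the completed ideal of $F$ at $b_J$. For any lift $\phi$ of $b\mapsto b'$ and any component $Y$ of $F$, the completed ideal $\hat I_Y$ at $b'_J$ is the intersection of some of the $\phi(\fp_i)$. Each $i$ occurs for exactly one $Y$. By Krull's intersection theorem we can choose $m$ so that an intersection of some of $\fp_1,\dots,\fp_l$ lies in $\fp_i+\fm^{m+1}$ only if $\fp_i$ is among them. Then $i$ occurs for $Y$ if and only if
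\begin{equation}\label{closed}
\hat I_Y\subseteq\phi(\fp_i)+\fm^{m+1}.
\end{equation}
Take one $m$ that works for all the requirements.

By the descending chain condition on algebraic subgroups and the argument of Lemma~\ref{compact}, there is $m'\geq m$ such that every $m'$-lift of $b\mapsto b$ agrees to order $m$ with a lift. Lifts of $b\mapsto b'$ exist by Proposition~\ref{lift}, so the same is true of $m'$-lifts of $b\mapsto b'$.

Now form the map $f$ from the proof of Proposition~\ref{generic} near $b$, at order $m'$ and without flags. Because lifts exist, the relevant dimensions are constant, and $f$ is holomorphic with values in one orbit. A local section of the orbit map gives $m'$-lifts of $b\mapsto b'$ that depend holomorphically on $b'$ and start at the identity. For these, (\ref{closed}) is a closed condition on $b'$. For fixed $i$, as $Y$ varies, the conditions partition a connected neighbourhood of $b$ into finitely many closed sets. So the component for which $i$ occurs is constant. Any lifts agreeing with these to order $m$ meet the requirements.
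\end{proof}

\begin{theorem}\label{formal}
Suppose $X^2$ is bounded. Then each $\sigma\in G$ permutes the closed subsets of every $X^n$. Moreover, there are isomorphisms $\phi_x:\hat\cO_{X,x}\to\hat\cO_{X,\sigma x}$, for $x\in X$, that carry the completed ideal of $Y$ at $z$ onto that of $\sigma Y$ at $\sigma z$, for all $n$, all closed $Y\subseteq X^n$ and all $z\in X^n$.
\end{theorem}

\begin{proof}
Take $\phi$ from Lemma~\ref{branches}. It suffices to show that every irreducible closed $Y$ is a fibre $(\overline W)_u$, for some strong type $W$ over $A$. For then $\sigma Y=(\overline W)_{\sigma u}$, and the ideals correspond.

Let $u$ be a tuple over which $Y$ is defined. Then $Y$ is a finite union of fibres $W_u$, and we choose $W$ with $W_u$ dense in $Y$. By Lemma~\ref{branches} the closed set $\partial W=\overline W\setminus W$ is $G$-invariant, so it is a finite union of closures of strong types. For general $u'$ in the strong type of $u$ over $A$, counting dimensions shows that $(\partial W)_{u'}$ is nowhere dense in $(\overline W)_{u'}$. This property can be read off from the completed ideals. Applying Lemma~\ref{branches} to an element of $G$ that takes $u'$ to $u$, we find that it holds for $u$. Hence $(\overline W)_u$ is the closure of $W_u$, which is $Y$.
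\end{proof}

\section{The Douady language}

We first describe flat limits in terms of completed ideals. Let $T\subseteq X^N$ and $\cZ\subseteq T\times X^n$ be irreducible closed sets such that the general fibre $\cZ_t$ is irreducible. Let $\bar T$ be the closure of $T$ in $\bar X^N$. Hironaka's flattening theorem~\cite{Hi} and resolution of singularities give a composite of blow-ups $\mu:T'\to\bar T$, with $T'$ smooth, and a holomorphic map $\psi:T'\to D(\bar X^n)$, such that $\psi(\mu^{-1}t)=[\cZ_t]$ for $t$ in a dense open $T^\circ\subseteq T$. We take $T^\circ$ to miss the images of the centres, and $\cZ$ to be flat with reduced fibres over it. The image $C(T,\cZ)=\psi(T')$ is a compact flat family, independent of these choices.

Apply this construction to the family of all irreducible closed subsets of $X^n$, using noetherian induction on its base. We get finitely many compact flat families that together contain every $[Y]$. Any flat family has a nonempty Euclidean open subset covered by these, and so lies in one of them. Thus all flat families are compact, each $X^n$ has finitely many prime components, and every trace lies in one.

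A {\em general arc} at $t\in T$ is a local homomorphism $\gamma:\hat\cO_{T,t}\to\CC[[s]]$ that does not annihilate the ideal of $T\setminus T^\circ$. It lifts through the blow-ups to a formal arc at some $p\in T'$, and we put $c(\gamma)=\psi(p)$.

\begin{lemma}\label{limit}
For $z\in X^n$, let $I_\gamma\subseteq\hat\cO_{X^n,z}[[s]]$ be the pull-back by $\gamma$ of the ideal of $\cZ$ at $(t,z)$. The completed ideal of $Z_{c(\gamma)}$ at $z$ is the reduction modulo $s$ of $(I_\gamma:s^\infty)$.
\end{lemma}

\begin{proof}
Near $(p,z)\in T'\times X^n$, let $I$ be the pull-back of the ideal of $\cZ$, and $J$ the ideal of the family induced by $\psi$. Then $I\subseteq J$, with equality over $T^\circ$. Choose $h$ in the ideal of $T\setminus T^\circ$ with $\gamma(h)\neq0$. By the Nullstellensatz, $h^kJ\subseteq I$ for some $k$. So $I_\gamma\subseteq J_\gamma\subseteq(I_\gamma:s^\infty)$. By flatness the quotient by $J_\gamma$ has no $s$-torsion, so the second inclusion is an equality.
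\end{proof}

\begin{proposition}\label{extend}
Every $\sigma\in G$ extends to an automorphism of $\cA_X$.
\end{proposition}

\begin{proof}
Fix $\phi$ as in Theorem~\ref{formal}. For a complex subspace $Z\subseteq X^n$, let $\sigma_*Z$ be the subspace, if there is one, whose completed ideals are the images under $\phi$ of those of $Z$. It is unique, and its support is the image under $\sigma$ of the support of $Z$.

Let $C$ be a flat family. Let $T_l\subseteq(X^n)^l$ be the set of tuples whose $l$ entries all lie on one $Z_c$ with $c\in C$. It depends only on the trace of $C$. The $l$th fibre power $Z^l_C$ of the universal family is flat over $C$ with irreducible general fibre, so it is irreducible. Hence $T_l$ is irreducible and closed. In $\cA'$, a generic $c\in C$ is the canonical base of the generic type of $Z_c$, and so is definable from a finite Morley sequence. For large $l$, therefore, the projection $Z^l_C\to\bar T_l$ is generically injective. Put $T=T_l$ and $\cZ=T_{l+1}$. Then $C=C(T,\cZ)$, and $(\psi,\mu)$ maps $T'$ onto $Z^l_C$.

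By Theorem~\ref{formal}, the pair $(\sigma T,\sigma\cZ)$ also defines a flat family $C'$. Suppose $c\in C$ and $Z_c$ meets $X^n$. Choose $t\in(Z_c\cap X^n)^l$, and $p\in T'$ with $\psi(p)=c$ and $\mu(p)=t$. Take an analytic arc through $p$ that is not contained in the preimage of the proper closed set
$$(T\setminus T^\circ)\cup\sigma^{-1}\big(\sigma T\setminus(\sigma T)^\circ\big).$$
It gives a general arc $\gamma$ at $t$ with $c(\gamma)=c$, and $\phi$ carries $\gamma$ to a general arc $\gamma'$ at $\sigma t\in\sigma T$. By Lemma~\ref{limit},
$$\sigma_*(Z_c\cap X^n)=Z_{c(\gamma')}\cap X^n.$$
So $\sigma_*$ maps the trace of $C$ into that of $C'$.

The same applies to $(\sigma^{-1},\phi^{-1})$, so $\sigma_*$ permutes the prime components for $X^n$. If $P$ is one of them then $T_l(\sigma_*P)=\sigma T_l(P)$. Thus the definable set $T_l(P)$ has a finite $G$-orbit. It is therefore defined over $\acl(A)=A$, and fixed by $\sigma$. Since $P$ is recovered from $T_l(P)$ and $T_{l+1}(P)$ for large $l$, we get $\sigma_*P=P$. So $\sigma$ and $\sigma_*$ together form an automorphism of $\cA_X$.
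\end{proof}

We now drop the standing assumption of boundedness.

\begin{theorem}\label{main}
Let $X$ be a compact complex variety or, more generally, a meromorphic variety. The following are equivalent.
\begin{itemize}
\item[(i)] The irreducible closed subsets of $X^2$ belong to one definable family.
\item[(ii)] $X$ is $\aleph_0$-categorical in some full countable analytic language.
\item[(iii)] $\LD$ is a full countable language and $(X,\LD)$ is $\aleph_0$-categorical.
\item[(iv)] $X$ is essentially $\aleph_0$-categorical.
\end{itemize}
If $X$ is compact, these are also equivalent to each of the following.
\begin{itemize}
\item[(v)] $D(X^2)$ has finitely many prime components, and they are compact.
\item[(vi)] For one, equivalently every, hermitian metric on $X^2$, the irreducible complex-analytic subsets of $X^2$ have bounded volume.
\end{itemize}
\end{theorem}

\begin{proof}
Each of (ii) and (iii) implies (iv), and (iv)$\implies$(i) is Proposition~\ref{catbdd}.

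(i)$\implies$(ii). Take a predicate for each strong type over $A$. This language is full and $\aleph_0$-categorical by Proposition~\ref{language}. Its automorphism group is $G$, so it is analytic by Theorem~\ref{formal}.

(i)$\implies$(iii). By Proposition~\ref{extend}, every subset of $X^n$ that is $0$-definable in $\cA_X$ is a union of $G$-orbits. So there are finitely many such sets for each $n$, and all are definable in $\cA(X)$. It remains to see that each irreducible closed $Y\subseteq X^n$ is definable in $(X,\LD)$. Choose a prime component containing $Y$; it is the trace of a compact flat family $C$. By noetherianity of $C$ there are $y_1,\dots,y_k\in Y$ such that any $Z_c$ through these points contains $Y$. Then $Y$ is the intersection of the supports of the members of the prime component that pass through $y_1,\dots,y_k$.

Now suppose $X$ is compact. We saw at the start of this section that (i) implies (v). The volume of the fundamental cycle is continuous in a flat family~\cite{Fu}, so (v) implies (vi).

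Finally assume (vi), with bound $v$. In the Barlet space of $X^2$, the cycles of volume at most $v$ form a compact set, and the reduced irreducible cycles form a Zariski open set; see~\cite{BaM,Fu}. So every component of the Barlet space that contains a reduced irreducible cycle lies in this compact set. Such components are therefore compact and finite in number. Their universal cycles give the definable family required in (i).
\end{proof}

For strongly minimal $X$, call an irreducible proper closed subset of $X^2$ a {\em correspondence} if both its projections are dense.

\begin{corollary}
A strongly minimal meromorphic variety, possibly singular, satisfies (i)--(iv) if and only if it has finitely many correspondences.
\end{corollary}

\begin{proof}
The other irreducible closed subsets of $X^2$ are the points, the horizontal and vertical slices, and $X^2$. So finiteness implies (i). Conversely, under (i) the correspondences form a definable family. If it were infinite, it would have a member in $\cA'$ with nonstandard canonical parameter $e$. Let $(a,b)$ be generic in that member. Working over $\cA$, we have $b\in\acl(a,e)\setminus\acl(e)$, so $b\in\acl(a)$ by total triviality. The member then equals the standard set $\loc(a,b)$, a contradiction.
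\end{proof}

We end with the limits of the argument. It concerns the subspaces that flat families cut out on $X^n$, and says nothing about a finer language that would also record their behaviour along $\bar X\setminus X$. It is also specific to complex geometry, and does not address the abstract Zariski-type structures mentioned at the end of~\cite{MP}. There, finiteness of the set of correspondences is not necessary for $\aleph_0$-categoricity: an infinite vector space over a finite field is $\aleph_0$-categorical, and every translation is a correspondence. That example does satisfy (i), which may be the better condition to ask about.

\begin{thebibliography}{99}

\bibitem{BaM} D.~Barlet and J.~Magn\'usson, {\em Complex analytic cycles I}, Grundlehren Math. Wiss. 356, Springer, 2019.

\bibitem{BM} E.~Bierstone and P.~Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, {\em Invent. Math.} 128 (1997), 207--302.

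\bibitem{Bo} N.~Bourbaki, {\em Theory of sets}, Hermann, 1968.

\bibitem{CHL} G.~Cherlin, L.~Harrington and A.~Lachlan, $\aleph_0$-categorical, $\aleph_0$-stable structures, {\em Ann. Pure Appl. Logic} 28 (1985), 103--135.

\bibitem{CPS} E.~Cline, B.~Parshall and L.~Scott, Induced modules and affine quotients, {\em Math. Ann.} 230 (1977), 1--14.

\bibitem{Du} S.~Dumitrescu, Meromorphic almost rigid geometric structures, arXiv:0805.4506.

\bibitem{FF} G.~Fischer and O.~Forster, Ein Endlichkeitssatz f\"ur Hyperfl\"achen auf kompakten komplexen R\"aumen, {\em J. Reine Angew. Math.} 306 (1979), 88--93.

\bibitem{Fu} A.~Fujiki, Closedness of the Douady spaces of compact K\"ahler spaces, {\em Publ. Res. Inst. Math. Sci.} 14 (1978), 1--52.

\bibitem{Go} J.~B.~Goode, Some trivial considerations, {\em J. Symbolic Logic} 56 (1991), 624--631.

\bibitem{GM} M.~Goresky and R.~MacPherson, {\em Stratified Morse theory}, Springer, 1988.

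\bibitem{Hi} H.~Hironaka, Flattening theorem in complex-analytic geometry, {\em Amer. J. Math.} 97 (1975), 503--547.

\bibitem{jets} R.~Moosa, Jet spaces in complex analytic geometry: an exposition, preprint, 2004.

\bibitem{ret} R.~Moosa, A nonstandard Riemann existence theorem, {\em Trans. Amer. Math. Soc.} 356 (2004), 1781--1797.

\bibitem{sat} R.~Moosa, On saturation and the model theory of compact K\"ahler manifolds, {\em J. Reine Angew. Math.} 586 (2005), 1--20.

\bibitem{MP} R.~Moosa and A.~Pillay, $\aleph_0$-categorical strongly minimal compact complex manifolds, {\em Proc. Amer. Math. Soc.} 140 (2012); arXiv:1007.0731.

\bibitem{gst} A.~Pillay, {\em Geometric stability theory}, Oxford University Press, 1996.

\bibitem{PS} A.~Pillay and T.~Scanlon, Meromorphic groups, {\em Trans. Amer. Math. Soc.} 355 (2003), 3843--3859.

\bibitem{Sh} S.~Shelah, {\em Classification theory}, second edition, North-Holland, 1990.

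\end{thebibliography}

\end{document}
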